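\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mk}{\mathbb{M}_{\kappa}}
\newcommand{\Seg}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Farthest points on most Alexandrov surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of J. Rouyer and C. V\^{\i}lcu: on a
typical non-flat Alexandrov surface, a typical point has a single farthest
point, and exactly three shortest paths lead to it.
\end{abstract}

{\small Math. Subj. Classification (2020): 53C45}

\section{Introduction}

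Throughout, an \textit{Alexandrov surface} is a closed surface carrying an
intrinsic metric of curvature at least $\kappa$ in the sense of Alexandrov; we
refer to \cite{BBI} and \cite{BGP} for the general theory. The isometry classes
of these surfaces form a Baire space $\cA(\kappa)$ under the Gromov--Hausdorff
distance \cite{IRV}. A property holds for \textit{most} elements of a Baire
space, or is \textit{typical}, when it fails only on a set of first category.

Put $\cB(\kappa)=\cA(\kappa)$ for $\kappa\neq0$, and let $\cB(0)$ be what
remains of $\cA(0)$ after removing the flat tori and the flat Klein bottles.
It is open in $\cA(0)$, since a two-dimensional limit of flat surfaces is flat.

\medskip

Interest in farthest points goes back to problems of H. Steinhaus
\cite[A35]{CFG}. T. Zamfirescu \cite{Z} proved that a typical point of a
typical convex surface has one farthest point, reached by exactly three
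segments. J. Rouyer \cite{R} obtained uniqueness, and the upper bound three,
for typical Riemannian metrics on a surface. J. Rouyer and C. V\^{\i}lcu
\cite{RV} then extended the uniqueness to $\cB(\kappa)$ (Theorem \ref{unique}
below) and the exact count of segments to $\cA(\kappa)$ (Theorem \ref{three}).

Their proof, the only one we know of, starts from the theorem of \cite{R} and
from typical properties established in \cite{AZ}, \cite{IRV} and \cite{Zcl}. It
passes, by Perel'man's stability theorem, to an auxiliary Baire space of
metrics. There it performs one of two surgeries, according to $\kappa$ and to
the distance to the farthest point; the first requires third order
trigonometric expansions, the second a theorem of K. Grove and P. Petersen
\cite{GP}. For flat surfaces it relies on the computation of cut loci in
\cite{RVflat}.

\medskip

In this note both theorems are proved, in full, without these ingredients. We
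perturb a smooth surface so that a farthest point \emph{chosen in advance}
becomes the only one, and two or three segments \emph{chosen in advance} become
the only segments leading to it. If there are two, we double one of them. The
farthest point never moves, so it never has to be located, and one construction
serves for all curvature bounds and all distances.

Several ideas are borrowed. Making both ends of a segment conical, in order to
insert a piece of surface along it, is the strategy of \cite{RV}; the
semi-continuity arguments are also close to those used there. The piece we
insert is the doubled triangle of A. D. Alexandrov's vertex merging
\cite{Al}, see also \cite{OV}. The segments are chosen by M. Berger's classical
argument, and Lemma \ref{KU} is a version of the Kuratowski--Ulam theorem for
open maps, compare \cite{MT}.

Section \ref{SAS} collects the prerequisites, and Section \ref{SL} contains the
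construction. The two theorems are deduced in Sections \ref{SF} and \ref{SS}.

\section{Alexandrov surfaces}\label{SAS}

For a point $x$ of $A\in\cA(\kappa)$ we write $\rho_x=d(x,\cdot)$, and $F_x$
for the set of \emph{farthest points} from $x$, where $\rho_x$ attains its
maximum. Shortest paths are called \emph{segments}, and $\Seg_{xy}$ is the set
of those joining $x$ to $y$. The space of directions $\Sigma_y$ is a circle of
length at most $2\pi$, in which the directions of segments are dense. The model
plane of curvature $\kappa$ is $\Mk$.

We use freely Toponogov's comparison theorem and the following basic facts:
segments do not branch, and the curvature bound is a local condition which
passes to Gromov--Hausdorff limits. We also quote three general results.

\begin{lemma}[{\cite[Lemma 2.4]{IRV}}]\label{smooth}
Smooth Riemannian surfaces of Gauss curvature $K\geq\kappa$ are dense in
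$\cA(\kappa)$.
\end{lemma}

\begin{lemma}[Alexandrov's gluing theorem, see \cite{Pog}]\label{glue}
Glue finitely many geodesic polygons, taken from surfaces of curvature at least
$\kappa$, along sides of equal length, so as to form a closed surface. If the
total angle nowhere exceeds $2\pi$, this surface lies in $\cA(\kappa)$.
\end{lemma}

\begin{lemma}[{First variation, \cite[Theorem 3.5]{OS}}]\label{var}
The derivative of $\rho_x$ at $y\neq x$ along a segment $\tau$ starting at $y$
is $-\cos\alpha$, where $\alpha$ is the least angle between $\tau$ and a member
of $\Seg_{xy}$. In particular, if $y\in F_x$, no segment from $y$ makes obtuse
angles with all members of $\Seg_{xy}$.
\end{lemma}

For $\cO\subset\cA(\kappa)$, let $\cO_\ast$ be the set of pairs $(A,x)$ with
$x\in A\in\cO$, up to pointed isometry. The distance between $(A,x)$ and
$(A',x')$ is half the infimum of the distortions of those correspondences
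between $A$ and $A'$ which contain $(x,x')$. This is the pointed
Gromov--Hausdorff metric; like the unpointed one, it is separable. The map
$P(A,x)=A$ sends every open ball onto the open ball of the same radius, so it
is continuous and open.

When $(A_n,x_n)\to(A,x)$, we regard all the surfaces as subsets of one compact
metric space, in which $A_n\to A$ and $x_n\to x$. Segments of $A_n$ then
subconverge to segments of $A$. Since $\max\rho_{x_n}\to\max\rho_x$,
\begin{equation}\label{usc}
\text{any limit of points }y_n\in F_{x_n}\text{ belongs to }F_x.
\end{equation}

The next lemma allows us to treat one base point at a time.

\begin{lemma}\label{KU}
Let $\cO\subset\cA(\kappa)$ be open, and let $\cG\subset\cO_\ast$ have dense
interior. Then, for most $A\in\cO$, most $x\in A$ satisfy $(A,x)\in\cG$.
\end{lemma}

\begin{proof}
We may assume $\cG$ open. Let $\{\cU_i\}$ be a countable base of $\cO_\ast$.
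The open set $P(\cU_i\cap\cG)$ is dense in $P(\cU_i)$, so
$P(\cU_i)\setminus P(\cU_i\cap\cG)$ is nowhere dense. Take $A$ outside all
these differences. It suffices to show that the open set
$G=\{x\in A\mid(A,x)\in\cG\}$ is dense in $A$.

Let $x\in A$. By the choice of $A$, every $\cU_i$ containing $(A,x)$ contains a
pair $(A,z)$ with $z\in G$. So $(A,x_n)\to(A,x)$ for some $x_n\in G$. If $x'$
is a limit point of $\{x_n\}$ in $A$, then $(A,x')=(A,x)$; that is, an isometry
of $A$ maps $x'$ to $x$. As $G$ is invariant under isometries, $x$ lies in its
closure.
\end{proof}

To have room for perturbations, we make the inequality of Lemma \ref{smooth}
strict. The following statement also appears in \cite{RV}, with another proof
for $\kappa=0$.

\begin{lemma}\label{strict}
Smooth surfaces with $K>\kappa$ are dense in $\cB(\kappa)$.
\end{lemma}

\begin{proof}
By Lemma \ref{smooth}, it suffices to approximate a smooth surface in
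$\cB(\kappa)$, with metric $g$. If $\kappa\neq0$, rescale it slightly. If
$\kappa=0$, the mean value $\bar K$ of $K$ is positive. Solve
$\Delta u=K-\bar K$; for $0<s<1$, the metric $e^{2su}g$ has curvature
$e^{-2su}\left((1-s)K+s\bar K\right)>0$.
\end{proof}

\section{Three lemmas}\label{SL}

In the first two lemmas, $A$ is a smooth surface with metric $g$ and curvature
$K>\kappa$. We fix $x\in A$ and $y\in F_x$, and put $R=d(x,y)$. We also fix a
positive $a<R/2$ less than the injectivity radius, and use polar coordinates
$(r,\theta)$ in each of the open discs $B(x,a)$ and $B(y,a)$.

We first make $x$ and $y$ conical, by shortening the circles around them.

\begin{lemma}\label{cone}
For each small $t\geq0$ there is a metric $g_t$, with
$(1-t)^2g\leq g_t\leq g$, such that:
\begin{enumerate}
\item[(i)] $g_t$ is smooth and of curvature greater than $\kappa$ outside
$\{x,y\}$, and defines a surface $A_t\in\cA(\kappa)$;
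\item[(ii)] the circles $\Sigma_x$ and $\Sigma_y$ are rescaled by the factor
$1-t$;
\item[(iii)] on $A_t$ we still have $y\in F_x$ and $d(x,y)=R$, and the segments
of $A$ from $x$ to $y$ remain segments.
\end{enumerate}
\end{lemma}

\begin{proof}
In each disc $g=dr^2+r^2J^2d\theta^2$, where $J$ is smooth and positive, equals
$1$ at the centre, and satisfies $J_r=O(r)$. Fix a smooth function
$\phi:[0,a]\to[0,1]$, equal to $1$ on $[0,a/2]$ and to $0$ near $a$. Put
$g_t=g$ outside the discs and, inside them,
\[
g_t=dr^2+h(r)^2J^2d\theta^2,\qquad h(r)=r-t\phi(r)\ell(r),\qquad\ell(r)=r.
\]
The bounds on $g_t$ are clear, and so is (ii).

A path from $x$ to $y$ has $g_t$-length at least $a$ in each disc, and at least
$R-2a$ outside them. The segments of $A$ from $x$ to $y$ are radial in both
discs, so they keep their length $R$. As no distance has increased, (iii)
follows.

The curvature of $g_t$ in the punctured discs is
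\[
-\frac{(hJ)_{rr}}{hJ}
=K-\frac{h''}{h}-2\left(\frac{h'}{h}-\frac1r\right)\frac{J_r}{J}.
\]
Here $h'/h-1/r=O(t/r)$, while $h''\leq0$ on $[0,a/2]$ and $h''=O(t)$ on
$[a/2,a]$. So the curvature is at least $K-O(t)$, which exceeds $\kappa$ for
small $t$.

These estimates hold uniformly if $\ell$ is replaced by any smooth convex
function which vanishes near $0$ and has slope $1$ on $[\eta,a]$, where
$0<\eta<a/2$. The resulting metrics are smooth everywhere and have curvature
greater than $\kappa$. They lie between $g_t$ and $g$ and, as $\eta\to0$, tend
to $g_t$ uniformly outside any neighbourhood of $\{x,y\}$. Hence their
distances tend uniformly to that of $A_t$, and $A_t\in\cA(\kappa)$.
\end{proof}

The second lemma is the main step. A single bump around $y$ removes the other
farthest points and the unwanted segments at once.

\begin{lemma}\label{select}
Fix a small $t\geq0$. Let $\gamma_1,\dots,\gamma_k$ be segments of $A_t$ from
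$x$ to $y$, whose directions cut $\Sigma_y$ into arcs shorter than $\pi$. Then
an arbitrarily $C^2$-small change of $g_t$, supported in a compact annulus
around $y$, yields a surface $A'\in\cA(\kappa)$ on which
\[
F_x=\{y\}\qquad\text{and}\qquad\Seg_{xy}=\{\gamma_1,\dots,\gamma_k\}.
\]
\end{lemma}

\begin{proof}
Let $\alpha<\pi/2$ be half the length of the longest arc. Choose
$\delta\in(0,a)$ so small that, whenever two sides of a triangle in $\Mk$ have
lengths $R/2$ and $r\in(0,3\delta]$ and enclose an angle at most $\alpha$, the
third side is shorter than $R/2$.

Let $\psi(r)\geq0$ be smooth, with compact support in $(0,\delta)$ and integral
$1$. Let $m(\theta)\geq1$ be smooth, and equal to $1$ exactly at the directions
of the $\gamma_i$. In $B(y,\delta)$, multiply the length element by
\[
1+s\,\psi(r)\,m(\theta),\qquad s>0.
\]
Write $d$ and $d'$ for the distances on $A_t$ and on the new surface $A'$. For
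small $s$ we have $d'\leq\frac32d$, and the curvature on the annulus remains
greater than $\kappa$, so $A'\in\cA(\kappa)$.

Every path from $x$ to $y$ had length at least $R$, and gains at least $s$ in
crossing the annulus. Both bounds are attained exactly when the path is a
segment of $A_t$ arriving in a direction where $m=1$. Thus $d'(x,y)=R+s$, and
the segments of $A'$ from $x$ to $y$ are precisely the $\gamma_i$. It remains
to see that $d'(x,z)<R+s$ for all $z\neq y$.

Suppose $d(y,z)\geq2\delta$. A path of $A_t$ from $x$ to $z$ meeting
$B(y,\delta)$ is longer than $(R-\delta)+\delta=R$, so it is not a segment.
Hence the segments from $x$ to $z$ keep their length, and $d'(x,z)\leq R$.

Suppose $d(y,z)<2\delta$. A segment of $A'$ from $y$ to $z$ is shorter than
$3\delta$, and makes an angle at most $\alpha$ with some $\gamma_i$. Take
$p\in\gamma_i$ with $d'(p,y)=R/2$. Toponogov's theorem and the choice of
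$\delta$ give $d'(p,z)<d'(p,y)$, whence $d'(x,z)<d'(x,y)$.
\end{proof}

Call a point $y\in F_x$ of an Alexandrov surface a \emph{tripod} if $\Sigma_y$
has length $2\pi$, there are exactly three segments from $x$ to $y$, and their
directions cut $\Sigma_y$ into arcs shorter than $\pi$.

\begin{lemma}\label{dense}
The pairs $(A,x)$ for which $F_x$ consists of a single tripod are dense in
$\cB(\kappa)_\ast$.
\end{lemma}

\begin{proof}
By Lemma \ref{strict} and the openness of $P$, it suffices to approximate a
pair $(A,x)$ where $A$ is smooth and $K>\kappa$. Choose $y\in F_x$. The unit
vectors at $y$ of the segments to $x$ form a compact set, whose convex hull
contains the origin, by Lemma \ref{var}. By Carath\'eodory's theorem, either
three of these vectors cut $\Sigma_y$ into arcs shorter than $\pi$, or two of
them are opposite. In the first case, Lemma \ref{select} with $t=0$ finishes
the proof.

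In the second case, let $\gamma_1,\gamma_2$ be the corresponding segments, and
take a small $t>0$. On $A_t$ they cut $\Sigma_y$ into two arcs of length
$\pi(1-t)$. Lemma \ref{select}, applied with $s\leq t$, gives a surface $A'$ on
which $F_x=\{y\}$ and $\Seg_{xy}=\{\gamma_1,\gamma_2\}$, and whose total angles
at $x$ and $y$ are $2\pi(1-t)$. We spend the missing angle on doubling
$\gamma_1$.

Let $T\subset\Mk$ be an isosceles triangle with base $\tilde x\tilde y$ of
length $R+s$ and base angles $\pi t$. If $\kappa>0$, then
$R<\pi/\sqrt\kappa$ by the Bonnet--Myers theorem. So, for any $\kappa$ and
small $t$, the triangle exists, has height $O(t)$, and lies in the convex disc
with diameter $\tilde x\tilde y$. In particular, $\tilde y$ is the only point
of $T$ farthest from $\tilde x$.

Glue two copies of $T$ along their lateral sides, to obtain a digon $D$ bounded
by the two bases. Slit $A'$ along $\gamma_1$ and insert $D$, with $\tilde x$ at
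$x$ and $\tilde y$ at $y$. The total angles at $x$ and $y$ become $2\pi$, and
the one at the apex of $T$ is less than $2\pi$. By Lemma \ref{glue}, we obtain
a surface $A''\in\cA(\kappa)$.

Define $f:A''\to A'$ to be the identity outside $D$, and to send a point $z$ of
either copy of $T$ to the point of $\gamma_1$ at distance
$d_{\Mk}(\tilde x,z)$ from $x$. This map does not increase lengths. Conversely,
each $z\in A''$ is joined to $x$ by a path of length $d'(x,f(z))$. For $z\in D$
take a segment of $T$; for $z\notin D$ take a segment of $A'$, which meets
$\gamma_1$ only at $x$. Therefore
\[
\rho_x^{A''}=\rho_x^{A'}\circ f.
\]
As $f^{-1}(y)=\{y\}$, we still have $F_x=\{y\}$ on $A''$.

Moreover, $f$ maps a segment of $A''$ from $x$ to $y$ onto $\gamma_2$ or onto
$\gamma_1$. So this segment either is $\gamma_2$, or lies in $D$. In the latter
case, folding $D$ onto $T$ turns it into a shortest path from $\tilde x$ to
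$\tilde y$, so it is one of the two bases. Thus there are exactly three
segments. They cut $\Sigma_y$ into arcs of lengths $\pi(1-t)$, $\pi(1-t)$ and
$2\pi t$, and $y$ is a tripod.

Finally, the fibres of $f$ have diameter $O(t)$. A segment of $A'$ which meets
$\gamma_1$ can be rerouted along $\gamma_1$, without gain in length, between
the first and the last meeting points; it then lifts to $A''$ with at most two
jumps inside fibres. So $f$ has distortion $O(t)$, and $(A'',x)\to(A,x)$ as
$t\to0$.
\end{proof}

\section{Typical number of farthest points}\label{SF}

\begin{theorem}[Rouyer and V\^{\i}lcu]\label{unique}
For most $A\in\cB(\kappa)$, the set $F_x$ is a single point for most $x\in A$.
\end{theorem}

\begin{proof}
By (\ref{usc}), a pair $(A,x)\in\cB(\kappa)_\ast$ with a unique farthest point
is interior to each of the sets
\[
\{(A,x)\in\cB(\kappa)_\ast\mid\operatorname{diam}F_x<1/k\},
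\qquad k=1,2,\dots
\]
By Lemma \ref{dense}, these sets have dense interior. Apply Lemma \ref{KU} to
each of them, and intersect over $k$.
\end{proof}

\section{Typical number of segments}\label{SS}

\begin{theorem}[Rouyer and V\^{\i}lcu]\label{three}
For most $A\in\cA(\kappa)$ and most $x\in A$, we have $\#\Seg_{xy}=3$ for every
$y\in F_x$.
\end{theorem}

We need to know that tripods are stable in a weak sense, and to deal with the
flat surfaces. Let $\cG_k$ be the set of pairs $(A,x)\in\cA(\kappa)_\ast$ such
that, for every $y\in F_x$, the set $\Seg_{xy}$ contains at least three
segments, but no four at mutual Hausdorff distances at least $1/k$.

\begin{lemma}\label{stable}
If all points of $F_x$ are tripods, then $(A,x)$ is interior to every $\cG_k$.
\end{lemma}

\begin{proof}
Otherwise there are pairs $(A_n,x_n)\to(A,x)$ and points $y_n\in F_{x_n}$ which
all violate the same one of the two conditions. By (\ref{usc}), we may assume
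that $y_n$ tends to a tripod $y\in F_x$. Four segments from $x_n$ to $y_n$ at
mutual distances at least $1/k$ would subconverge to four distinct members of
$\Seg_{xy}$, which is impossible.

Hence $\Seg_{x_ny_n}=\{\sigma_n^1,\sigma_n^2\}$, the two segments being
possibly equal, and we may assume that $\sigma_n^i\to\sigma^i\in\Seg_{xy}$. The
directions of $\sigma^1$ and $\sigma^2$ are less than $\pi$ apart on a circle
of length $2\pi$, so some segment $\tau$ from $y$ makes obtuse angles with
both. Choose $p^i\in\sigma^i$ and $q\in\tau$ so close to $y$ that the
comparison angles $\tilde\measuredangle p^iyq$ are obtuse, and approximate them
by $p_n^i\in\sigma_n^i$ and $q_n\in A_n$. For large $n$, the angles
$\tilde\measuredangle p_n^iy_nq_n$ are obtuse too. By comparison, a segment
from $y_n$ to $q_n$ makes obtuse angles with $\sigma_n^1$ and $\sigma_n^2$,
contrary to Lemma \ref{var}.
\end{proof}

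The last lemma could be read off the description of cut loci in \cite{RVflat};
a direct argument is shorter.

\begin{lemma}\label{flat}
Every pair $(A,x)$ with $A$ flat is a limit of flat pairs all of whose farthest
points are tripods.
\end{lemma}

\begin{proof}
Let $X$ be the preimage of $x$ in the universal cover $\mathbb{R}^2$, let $c$
be a lift of some $y\in F_x$, and put $R=d(x,y)$. The circle $C$ of centre $c$
and radius $R$ encloses no point of $X$, and $\Seg_{xy}$ corresponds to
$X\cap C$. No closed half of $C$ contains $X\cap C$, for otherwise moving $c$
slightly away from that half would increase its distance to $X$. So $y$ is a
tripod unless $\#(X\cap C)\geq4$, which we now exclude.

\textbf{Case 1:} $A$ is a torus. After a small deformation, its lattice
contains no two non-zero orthogonal vectors. Four points of $X\cap C$ would
form a convex quadrilateral without right angles, hence with an obtuse angle
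$\measuredangle pqp'$. But then $p+p'-q\in X$ lies inside $C$, because
\[
|p+p'-q-c|^2=R^2+2\langle p-q,p'-q\rangle<R^2.
\]

\textbf{Case 2:} $A$ is a Klein bottle. In suitable coordinates its deck group
is generated by $(u,v)\mapsto(u+a,-v)$ and $(u,v)\mapsto(u,v+b)$, with $a,b>0$,
and $x$ lifts to $(0,w)$. Then $X$ is the union of two rectangular grids,
\[
2a\Z\times(w+b\Z)\qquad\text{and}\qquad(a+2a\Z)\times(-w+b\Z).
\]
Say that a grid has a \emph{column tie}, or a \emph{row tie}, if $c$ is midway
between two of its consecutive columns, respectively rows. A grid with $j$ ties
has $2^j$ points nearest to $c$. So $\#(X\cap C)\geq4$ requires two ties in
all, among the grids meeting $C$.

A column tie in one grid puts $c$ on a column of the other. This excludes a
second column tie. It also gives $R\leq b/2$, which excludes a row tie in the
same grid, as that would give $R^2=a^2+b^2/4$. Two possibilities remain. Two
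row ties give $2w\in b\Z$. A column tie in one grid and a row tie in the other
give
\[
a^2+\left(2w+b/2+nb\right)^2=R^2=b^2/4\qquad\text{for some }n\in\Z.
\]
Only countably many $w$ satisfy one of these conditions, and a small
displacement of $x$ avoids them all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Lemmas \ref{dense} and \ref{flat}, the pairs all of whose farthest points
are tripods are dense in $\cA(\kappa)_\ast$. By Lemma \ref{stable}, every
$\cG_k$ has dense interior. By Lemma \ref{KU}, for most $A\in\cA(\kappa)$ and
most $x\in A$, the pair $(A,x)$ belongs to all the $\cG_k$. This says exactly
that $\#\Seg_{xy}=3$ for each $y\in F_x$.
\end{proof}

\end{document}
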